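\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sf}{S_{\mathrm f}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of measure rigidity and equidistribution for fractal carpets}
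\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khalil, Luethi and Weiss showed that a Bernoulli measure on a rational self-similar carpet equidistributes in the space of lattices along any sequence of diagonal matrices for which it is uniformly non-divergent. They deduced this from their main theorem, a dichotomy for an $S$-arithmetic random walk: an ergodic stationary measure either escapes to infinity under a certain diagonal element, or is a Haar measure. We give a short proof of the dichotomy under the same hypotheses. It rests on a lattice point count, a telescoping identity in $L^2$, and the chain rule for entropy. It does not use Ratner's theorem, leafwise measures, Furstenberg limit measures or projection theorems.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a rigidity theorem of Khalil, Luethi and Weiss \cite{KLW25} for random walks attached to self-similar measures. We give a new and much shorter proof of it, and recall how it leads to equidistribution and to results in Diophantine approximation.

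Let $d\ge1$ and $k\geq 2$. A \emph{carpet IFS} is a family $\Phi=\{f_1,\dots,f_k\}$ of distinct maps
\[
f_i(\mathbf x)=\varrho\,\mathbf x+y_i,\qquad y_i\in\Q^d,\quad \varrho\in\Q,\quad 0<|\varrho|<1 .
\]
It is \emph{irreducible} if the $f_i$ do not all preserve some finite family of proper affine subspaces of $\R^d$. Given positive weights $p_1,\dots,p_k$ with sum one, the \emph{Bernoulli measure} $\theta$ is the unique probability measure on $\R^d$ with $\theta=\sum p_if_{i*}\theta$. The natural measures on the middle thirds Cantor set and on the Sierpi\'nski carpet are examples. We impose no separation condition.

For a column $t$ and a row $c$ of length $d$, and a nonzero scalar $s$, put
\[
u(t)=\begin{pmatrix}\Id_d&t\\0&1\end{pmatrix},\qquad
v(c)=\begin{pmatrix}\Id_d&0\\c&1\end{pmatrix},\qquad
a(s)=\begin{pmatrix}s\,\Id_d&0\\0&1\end{pmatrix}.
\]
Let $\X_{d+1}=\SL_{d+1}(\R)/\SL_{d+1}(\Z)$ be the space of unimodular lattices, with invariant probability measure $m_{\X_{d+1}}$. For $g\in\SL_{d+1}(\R)$, let $\nu_g$ be the law of $u(\mathbf x)g\Z^{d+1}$ when $\mathbf x$ has law $\theta$. The measure $\theta$ is \emph{uniformly non-divergent along} a sequence $(a_n)$ if for each $\e>0$ one compact set $L\subset\X_{d+1}$ satisfies $\liminf_n a_{n*}\nu_g(L)\ge1-\e$ for all $g$.

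\begin{thm}[{\cite[Thm.~1.1]{KLW25}}]\label{thm:equi}
Let $\theta$ be a Bernoulli measure of an irreducible carpet IFS, and let $(a_n)$ be a sequence of diagonal matrices in $\SL_{d+1}(\R)$ along which $\theta$ is uniformly non-divergent. Then $a_{n*}\nu_{\Id}\to m_{\X_{d+1}}$ in the weak-$*$ topology.
\end{thm}

For Lebesgue measure, results of this type are in \cite{KW08}. For fractal measures and the flow with equal weights, effective equidistribution was obtained by Khalil and Luethi \cite{KL23} for sufficiently thick rational fractals, and by B\'enard, He and Zhang \cite{BHZ26,BHZ25} for all irreducible self-similar measures, by means of Bourgain-type projection theorems. Building on the latter work, Aggarwal and Gorodnik \cite{AG26} and Zhang \cite{Z26} treated other diagonal sequences, with rates, for products of self-similar measures on the line. Our argument is qualitative, like that of \cite{KLW25}, and gives no rate.

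\subsection{Applications to Diophantine approximation}
For positive $r_1,\dots,r_d$ with sum one, let $a_t^{(\mathbf r)}=\mathrm{diag}(e^{r_1t},\dots,e^{r_dt},e^{-t})$. Suppose that $\mathbf x$ is $\mathbf r$-badly approximable, or is $\mathbf r$-Dirichlet improvable for some norm on $\R^{d+1}$. In both cases the trajectory $a^{(\mathbf r)}_tu(\mathbf x)\Z^{d+1}$ eventually avoids a nonempty open subset of $\X_{d+1}$. In the first case this is the Dani correspondence \cite{Kle98}, and in the second it is part of the definition; see \cite[\S1.1]{KLW25}.

\begin{thm}[{cf.~\cite[Thm.~1.2]{KLW25}}]\label{thm:dioph}
Under the hypotheses of Theorem \ref{thm:equi}, for $\theta$-a.e.\ $\mathbf x$ the sequence $a_nu(\mathbf x)\Z^{d+1}$ enters every nonempty open set infinitely often. In particular, if $\theta$ is uniformly non-divergent along $(a^{(\mathbf r)}_n)$, then $\theta$-a.e.\ point is neither $\mathbf r$-badly approximable nor $\mathbf r$-Dirichlet improvable for any norm.
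\end{thm}

The non-divergence hypothesis is discussed in Remark \ref{rem:nondiv}. Earlier results on badly approximable points in fractals appear in \cite{EFS11,SW19}.

\subsection{Random walks on $S$-arithmetic spaces}
Let $\Sf$ be a finite set of primes such that $\varrho$, $\varrho^{-1}$ and the coordinates of the $y_i$ lie in $\Z[1/\Sf]$, and let $S=\Sf\cup\{\infty\}$. Set
\[
G=\prod_{\s\in S}\PGL_{d+1}(\Q_\s),\qquad \Lambda=\PGL_{d+1}(\Z[1/\Sf]),\qquad X=G/\Lambda,
\]
and let $m_X$ be the $G$-invariant probability measure on $X$. The image $G^+$ of $\prod_{\s}\SL_{d+1}(\Q_\s)$ is an open normal subgroup of $G$ with finite abelian quotient. We call the finitely many $G^+$-orbits the \emph{components} of $X$. The \emph{Haar measure} of a component is the normalized restriction of $m_X$ to it.

The random walk, which was introduced in \cite{KL23}, has law $\mu=\sum p_i\delta_{h_i}$, where
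\[
(h_i)_\infty=a(\varrho),\qquad (h_i)_\s=u(-y_i)a(\varrho)\quad(\s\in\Sf).
\]
A measure $\nu$ on $X$ is \emph{stationary} if $\mu*\nu=\nu$, and \emph{ergodic} if it is extremal among stationary probability measures. Let
\[
E=\{\s\in S:|\varrho|_\s>1\},
\]
which is the nonempty set of primes dividing the denominator of $\varrho$. Let $b\in G$ be equal to $a(\varrho^{-1})$ at the places of $E$ and to the identity elsewhere. The following is the main theorem of \cite{KLW25}.

\begin{thm}[{\cite[Thm.~1.3]{KLW25}}]\label{thm:main}
Let $\Phi$ be an irreducible carpet IFS and let $\nu$ be an ergodic $\mu$-stationary probability measure on $X$. Then either
\begin{enumerate}
\item $b^n_*\nu(L)\to0$ as $n\to\infty$ for every compact $L\subset X$, or
\item $\nu$ is the Haar measure of a component of $X$.
\end{enumerate}
\end{thm}

In \cite{KLW25} the second alternative is written as $\nu=m_X$. This is the same thing when $X$ has one component. In general it has to be read as above, as Remark \ref{rem:components} shows; the applications are not affected.

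To our knowledge, the only earlier proof of Theorem \ref{thm:main} is the one in \cite{KLW25}. It passes to an auxiliary walk, proves two non-concentration theorems for Furstenberg limit measures, runs the exponential drift of Benoist and Quint \cite{BQ11} on leafwise measures, and ends with Ratner's theorem and a study of stationary measures on projective spaces. None of these steps occurs here. We use only the textbook facts listed in \S\ref{sub:facts}, and no result of \cite{KLW25}. The longer route also yields structural information about the non-Haar stationary measures of the auxiliary walk \cite[Thm.~6.1]{KLW25}, which we do not recover.

\subsection{Organization of the paper}
We describe the argument and its sources in \S\ref{sec:outline}, and fix notation in \S\ref{sec:prelim}. In \S\ref{sec:examples} we record two kinds of stationary measures, and in \S\ref{sec:deduce} we derive Theorems \ref{thm:equi} and \ref{thm:dioph}. The proof of Theorem \ref{thm:main} takes up \S\S\ref{sec:count}--\ref{sec:end}.

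\section{Outline of the Proof}\label{sec:outline}

Suppose that $\nu$ does not escape under $b$. The main task is to show that $\nu$ is invariant under the group $U_\s=u(\Q_\s^d)$ for every $\s\in E$. For this outline, assume that $E=\{\s\}$ and that $\nu$ is not $U_\s$-invariant.

Lift a small piece of $X$ to $G$. The walk acts by block upper triangular matrices, so it does not change the line spanned by the last row of the $\s$-component of a lift. Let $\pi_N$ record this line to precision $|\varrho|_\s^{-N}$. We estimate the entropy of $\pi_N$ in two incompatible ways.

\subsection*{The role of the non-escape hypothesis}
If $b^Nx$ lies in a fixed compact set, then a random word of length $N$ has exponentially small probability of leading into the $\pi_N$-cell of $x$. This is a lattice point count, and it shows that $H(\pi_N)$ grows linearly along a subsequence (\S\ref{sec:count}).

\subsection*{The role of asymptotic pairs}
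Take two typical points which approach each other along a common path of the walk. Follow this path for $n$ steps, and then follow a new word $w$ of length $n$. Since there is only one contraction ratio, the second leg undoes the contraction of the first exactly. The two points end up differing by an element of $U_\s$ which depends quadratically on the first letters of $w$. On the other hand, an $L^2$ identity shows that the distribution of the endpoint forgets these letters. Unless the two points had trivial $\s$-adic displacement to begin with, this forces $U_\s$-invariance (\S\ref{sec:drift}).

So typical asymptotic pairs have trivial $\s$-adic displacement. We deduce that $\pi_N$ is a function of the future of a stationary process of finite entropy. It is also a function of the last $N$ symbols of the past. These symbols share only $o(N)$ information with the future, so $H(\pi_N)=o(N)$ (\S\ref{sec:entropy}). This is the contradiction. As we obtain invariance under the full horospherical group, a thickening argument finishes the proof (\S\ref{sec:end}).

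\subsection*{Sources of the ideas}
The statement of Theorem \ref{thm:main}, including the choice of $b$, and the deduction of Theorem \ref{thm:equi} from it are due to \cite{KLW25}. Extracting invariance from the divergence of nearby orbits goes back to Ratner \cite{Rat83}, and for random walks to Benoist and Quint \cite{BQ11}. Starting from two points on a stable leaf and then changing their future is an idea of Eskin and Mirzakhani \cite{EM18} and of Eskin and Lindenstrauss \cite{EsL}. Lemma \ref{lem:forget} is a standard martingale estimate, close to the law of the last jump in \cite{BQ13}. The way entropy produces asymptotic pairs in \S\ref{sec:entropy} follows Rokhlin and Sinai \cite{RS61} and Blanchard, Host and Ruette \cite{BHR02}, and the use of return times to get a partition of finite entropy follows Ma\~n\'e \cite{Man81}. Comparing opposite horospherical directions is in the spirit of \cite{EL18}. The thickening argument is due to Margulis \cite{Mar04}. What we believe to be new is the comparison of the two estimates for $H(\pi_N)$, which replaces the non-concentration theorems of \cite{KLW25}, and a form of the drift that needs only the forward walk and gives the whole of $U_\s$.

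\section{Preliminaries}\label{sec:prelim}

For $I\subset S$ we write $G_I$ for the product of the factors of $G$ indexed by $I$, and $g_I$ for the projection of $g$ to $G_I$. We write $u_I(t)$ for the element of $G_I$ with components $u(t_\s)$, and $U_I$ for the group of these elements. For $I\subset\Sf$ we put $\Q_I=\prod_I\Q_\s$, $\Z_I=\prod_I\Z_\s$ and $K_I=\prod_I\PGL_{d+1}(\Z_\s)$, and we let $K=K_{\Sf}$. Limits of measures are weak-$*$ limits, tested on $C_c(X)$.

\subsection{Standard facts}\label{sub:facts}
\begin{enumerate}
\item[(F1)] Every stationary probability measure is an integral of ergodic ones. If $\nu$ is ergodic and $\eta\le\nu$ is stationary, then $\eta$ is a multiple of $\nu$, because $\nu-\eta$ is stationary too.
\item[(F2)] (Kac.) For a map preserving a probability measure and a set of positive measure, the first return map preserves the restricted measure, and the return time is integrable.
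\item[(F3)] If $(Y_j)_{j\ge0}$ is a stationary process with countably many values and $H(Y_0)<\infty$, then $\frac1NH(Y_0,\dots,Y_{N-1})\to H(Y_0\mid Y_1,Y_2,\dots)$.
\item[(F4)] A $U_E$-invariant function in $L^2(X,m_X)$ is constant on each component.
\end{enumerate}
To see (F4), take $\s\in E$. By the Howe--Moore theorem \cite{HM79}, a $U_\s$-fixed vector in a unitary representation of $\SL_{d+1}(\Q_\s)$ is fixed by the whole group. The image of this group is normal in $G$, so the lift of our function to $G$ is right invariant under both it and $\Lambda$. By strong approximation \cite[Thm.~7.12]{PR94}, the group $\SL_{d+1}(\Q_\s)\,\SL_{d+1}(\Z[1/\Sf])$ is dense in $\prod_{\s'\in S}\SL_{d+1}(\Q_{\s'})$, so the lift is $G^+$-invariant.

\subsection{Words and their $E$-adic codes}
We use irreducibility only through the fact that
\begin{equation}\label{eq:span}
\text{the differences } y_i-y_j \text{ span }\Q^d .
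\end{equation}
Indeed, if $V$ is their real span, then every $f_i$ preserves $(1-\varrho)^{-1}y_1+V$.

Conjugating the $h_i$ by $a(q)$, where $q$ is the least common denominator of the $y_i$, replaces $y_i$ by $qy_i$. The element $a(q)$ commutes with $b$ and permutes the components. So in the proof of Theorem \ref{thm:main} we may assume that $y_i\in\Z^d$. We do so in the rest of this section and in \S\S\ref{sec:count}--\ref{sec:end}.

Let $B=\{1,\dots,k\}^\N$, with shift $T$ and Bernoulli measure $\beta=(\sum p_i\delta_i)^\N$. For $\omega\in B$, let $\omega|n$ be the word formed by its first $n$ letters. For a word $w$ of length $|w|=n$, put $p_w=p_{w_1}\cdots p_{w_n}$ and $h_w=h_{w_n}\cdots h_{w_1}$. Define elements of $\Z_E^d$ by
\[
\xi_w=-\sum_{j=1}^n\varrho^{-j}y_{w_j},\qquad \xi(\omega)=\lim_{n\to\infty}\xi_{\omega|n}.
\]
Let $a\in G$ be equal to $a(\varrho)$ at the places where $|\varrho|_\s\ne1$, and to the identity elsewhere. Thus $a_E=b^{-1}$. At every finite place we have $h_w=a(\varrho^n)u(\xi_w)=u(\varrho^n\xi_w)a(\varrho^n)$. Hence
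\begin{equation}\label{eq:word}
h_w=\kappa_w\,a^n\,u_E(\xi_w)\qquad\text{with }\kappa_w\in K_{\Sf\sm E}.
\end{equation}
Since $\xi(\omega)=\xi_{\omega|n}+\varrho^{-n}\xi(T^n\omega)$, this gives
\begin{equation}\label{eq:path}
h_{\omega|n}=\kappa_{\omega|n}\,u_E(-\xi(T^n\omega))\;a^n\;u_E(\xi(\omega)).
\end{equation}

\begin{lem}\label{lem:frostman}
Let $\s\in E$. There are $C,\delta>0$ such that, for a word $w$ of length $N$ chosen with probability $p_w$, the probability that $\xi_w$ lies in any given coset of $\varrho^{-N}\Z_\s^d$ is at most $Ce^{-\delta N}$.
\end{lem}

\begin{proof}
Choose $m$ with $y_i-y_j\notin\varrho^{-m}\Z_\s^d$ for all $i\ne j$, and condition on the letters whose positions are not multiples of $m$. If two of the remaining words first differ at a position $jm\le N-m$, then their codes are distinct modulo $\varrho^{-(j+1)m}\Z_\s^d$, and hence modulo $\varrho^{-N}\Z_\s^d$. So the coset determines $\lfloor N/m\rfloor-1$ of the remaining letters, and its probability is at most $(\max_ip_i)^{\lfloor N/m\rfloor-1}$.
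\end{proof}

\subsection{Stable subgroups}\label{sub:stable}
Conjugation by $a(\varrho)$ multiplies the upper right block of a matrix by $\varrho$ and the lower left block by $\varrho^{-1}$. Let $P$ be the closed subgroup of those $g\in G$ which are block lower triangular where $|\varrho|_\s>1$, and block upper triangular where $|\varrho|_\s<1$. If $(a^nga^{-n})_{n\ge0}$ has a bounded subsequence, then $g\in P$. For $g\in P$, the limit
\[
\ell(g)=\lim_{n\to\infty}a^nga^{-n}
\]
exists, and is obtained by erasing the off-diagonal blocks at the places where $|\varrho|_\s\neq1$. In particular $\ell$ is continuous on $P$, and $\ell(aga^{-1})=\ell(g)$. Set
\[
W=\{g\in P:\ell(g)=1\},\qquad W_\omega=u_E(-\xi(\omega))\,W\,u_E(\xi(\omega)).
\]
The $E$-component of an element of $W$ is $v(c)$ for some $c\in\Q_E^d$. By \eqref{eq:path}, if $g\in W_\omega$, then $x$ and $gx$ approach each other along the path $\omega$.

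\section{Examples of Stationary Measures}\label{sec:examples}

Let $\hat\nu$ be the law of $u_\infty(\mathbf x)\Lambda$ when $\mathbf x$ has law $\theta$. The following computation comes from \cite{KL23}.

\begin{lem}\label{lem:examples}
Each $h_i$ preserves every component of $X$ and its Haar measure. Moreover $h_iu_\infty(\mathbf x)\Lambda=u_\infty(f_i(\mathbf x))\Lambda$, so $\hat\nu$ is stationary.
\end{lem}

\begin{proof}
We have $h_i=u_\infty(y_i)\lambda_i$, where $\lambda_i\in\Lambda$ is the diagonal embedding of $u(-y_i)a(\varrho)$. As $G/G^+$ is abelian, $G^+h_ig\Lambda=G^+g\lambda_i\Lambda=G^+g\Lambda$ for all $g\in G$. Also $h_iu_\infty(\mathbf x)=u_\infty(\varrho\mathbf x)h_i=u_\infty(f_i(\mathbf x))\lambda_i$.
\end{proof}

\begin{remark}\label{rem:components}
For the middle thirds Cantor set, $d=1$ and $S=\{\infty,3\}$. Let $\chi(g)\in\{\pm1\}$ be the sign of $\det g_\infty$ times the residue modulo $3$ of the unit part of $\det g_3$. This is a nontrivial character of $G$ which is trivial on $\Lambda$ and on the $h_i$. Hence $m_X$ is not ergodic. Its ergodic components cannot all escape under $b$, because $b_*m_X=m_X$. So alternative (2) of Theorem \ref{thm:main} cannot be replaced by $\nu=m_X$.
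\end{remark}

\section{Deducing Theorems \ref{thm:equi} and \ref{thm:dioph} from Theorem \ref{thm:main}}\label{sec:deduce}

The usual identification $K\backslash X\cong\X_{d+1}$ gives a proper $\SL_{d+1}(\R)$-equivariant map $\pr\colon X\to\X_{d+1}$ which sends $\Lambda$ to $\Z^{d+1}$. Let $m_1$ be the Haar measure of the component $G^+\Lambda$. By equivariance, $\pr_*m_1=m_{\X_{d+1}}$.

\begin{proof}[Proof of Theorem \ref{thm:equi}]
We follow \cite[\S5]{KLW25}. Since $\pr_*\hat\nu=\nu_{\Id}$, it is enough to show that $a_{n*}\hat\nu\to m_1$. Let $\nu$ be a limit point of this sequence. The $a_n$ commute with the $h_i$, so $\nu$ is stationary.

Given $\e>0$, take $L$ from the definition of uniform non-divergence. For $j\geq 0$, choose $g_j$ with $\pr(b^j\Lambda)=g_j\Z^{d+1}$. As $b$ commutes with $\SL_{d+1}(\R)$, we have $\pr_*(b^j_*a_{n*}\hat\nu)=a_{n*}\nu_{g_j}$. Therefore
\[
b^j_*\nu(\pr^{-1}L)\ge1-\e\qquad\text{for all }j\ge0 .
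\]
Since $\e$ is arbitrary, the case $j=0$ shows that $\nu$ is a probability measure. Letting $j\to\infty$ shows that the ergodic components of $\nu$ satisfying alternative (1) have total weight at most $\e$, and hence zero. So $\nu$ is a convex combination of Haar measures of components. It is carried by the closed set $G^+\Lambda$, so $\nu=m_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dioph}]
Write $\theta$ as the image of $\beta$ under $\mathbf x(\omega)=\sum_j\varrho^{j-1}y_{\omega_j}$. By Lemma \ref{lem:examples}, the law of $u_\infty(\mathbf x(\omega))\Lambda$ conditioned on any cylinder set is of the form $h_{w*}\hat\nu$. We have $a_{n*}h_{w*}\hat\nu=h_{w*}a_{n*}\hat\nu\to m_1$. So for $\varphi\in C_c(\X_{d+1})$,
\[
\int\psi(\omega)\,\varphi\big(a_nu(\mathbf x(\omega))\Z^{d+1}\big)\dd\beta(\omega)\longrightarrow\beta(\psi)\,m_{\X_{d+1}}(\varphi)
\]
holds when $\psi$ is the indicator of a cylinder, and by density for all $\psi\in L^1(\beta)$. Let $\mathcal U$ be a nonempty open set. Take $\varphi\geq0$ nonzero and supported in $\mathcal U$, and let $\psi$ be the indicator of the set of $\omega$ whose sequence avoids $\mathcal U$ for all $n\ge n_0$. Then $\beta(\psi)=0$. Now let $n_0$ vary, and let $\mathcal U$ run through a countable basis.
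\end{proof}

\begin{remark}\label{rem:nondiv}
The estimates of \cite{KLW04,KW08} give uniform non-divergence along sequences which drift away from walls, such as $(a_n^{(\mathbf r)})$, when $\Phi$ is irreducible and strongly separated; see \cite[\S3]{KLW25}. We do not reprove this, and our three theorems do not depend on it. It extends to overlapping systems. Indeed, splitting the series for $\mathbf x(\omega)$ gives $\theta=\theta'*\theta''$, where $\theta'$ is the Bernoulli measure of $\{\varrho^m\mathbf x+y_i\}$, and this system is strongly separated for large $m$. By Fatou's lemma, uniform non-divergence passes from $\theta'$ to $\theta$.
\end{remark}

\section{Non-concentration in the Transverse Direction}\label{sec:count}

From now on, $\nu$ is an ergodic stationary measure for which alternative (1) of Theorem \ref{thm:main} fails. Fix a compact $L\subset X$ with $\limsup_N\nu(b^{-N}L)>0$, and let
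\[
E'=\{\s\in E:\nu\text{ is not }U_\s\text{-invariant}\}.
\]

Every point of $X$ has a neighborhood which is the injective image of a compact set $F\subset G$ with $FF^{-1}\subset G_\infty\times K$. Finitely many of these cover all but an arbitrarily small part of $\nu$. So we can fix one such $F$, identified with its image in $X$, for which
\begin{equation}\label{eq:F}
\limsup_{N\to\infty}\nu(F\cap b^{-N}L)>0 .
\end{equation}
Let $\nu_F$ be the normalized restriction of $\nu$ to $F$. For $x,x'\in F$ we call $x'x^{-1}\in G$ their \emph{displacement}.

For $\s\in E$, the group
\[
K_\s(N)=K_\s\cap b^{-N}K_\s b^N
\]
consists of the elements of $K_\s$ whose lower left block lies in $\varrho^{-N}\Z_\s^d$. It is open and decreases with $N$. A coset $K_\s(N)g\subset K_\s$ is determined by the last row of $g$ modulo $\varrho^{-N}$, up to a unit. Hence
\begin{equation}\label{eq:index}
[K_\s:K_\s(N)]\le(d+1)|\varrho|_\s^{dN}.
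\end{equation}
Let $\pi_N$ be the finite partition of $F$ in which two points share a cell when their displacement $g$ satisfies $g_\s\in K_\s(N)$ for all $\s\in E'$. Let $H(\pi_N)$ be its entropy with respect to $\nu_F$.

\begin{prop}\label{prop:lower}
If $E'\ne\varnothing$, then $\limsup_N H(\pi_N)/N>0$.
\end{prop}

\begin{proof}
Constants $C_i$ below do not depend on $N$. Put $D=(FF^{-1})_\infty\times K$, and
\[
D_N=\{g\in D:g_\s\in K_\s(N)\text{ for all }\s\in E\},\qquad D_N'=b^ND_Nb^{-N}\subset D .
\]
The projection of $D'_N$ to $G_E$ is the group $K_E\cap b^NK_Eb^{-N}$, which contains $u_E(t)$ only when $t\in\varrho^{-N}\Z_E^d$. Fix $x\in b^{-N}L$.

\smallskip
\emph{Step 1. For each $z\in X$, the set $\mathcal T(z)=\{t\in\Z_E^d:u_E(t)z\in D'_Nb^Nx\}$ meets at most $C_1$ cosets of $\varrho^{-N}\Z_E^d$.}
Fix a compact $\tilde L\subset G$ projecting onto $L$, and a lift $\tilde x\in\tilde L$ of $b^Nx$. If $\mathcal T(z)$ is nonempty, then $z$ has a lift $\tilde z\in D\tilde L$. Each $t\in\mathcal T(z)$ satisfies $u_E(t)\tilde z\in D_N'\tilde x\gamma$ for some $\gamma$ in the finite set $\Lambda\cap(D\tilde L)^{-1}D\tilde L$. If $t$ and $t'$ have the same $\gamma$, then $u_E(t-t')\in D_N'(D_N')^{-1}$, so $t-t'\in\varrho^{-N}\Z_E^d$.

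\smallskip
\emph{Step 2. The measure of $D_Nx$.}
Choose independently a point $z$ with law $\nu$, a word $w$ of length $N$ with probability $p_w$, and a Haar distributed $s\in\Z^d_{E\sm E'}\subset\Z_E^d$. By stationarity and the definition of $E'$, the point $h_wu_E(s)z$ has law $\nu$. By \eqref{eq:word},
\[
b^Nh_wu_E(s)z=\kappa_w\,u_E(\xi_w+s)\,z',\qquad\text{where }z'=b^Na^Nz .
\]
Since $\kappa_wD_N'=D_N'$, the point $h_wu_E(s)z$ lies in $D_Nx$ exactly when $\xi_w+s\in\mathcal T(z')$. Condition on $z$ and apply Step 1. At the places of $E\sm E'$ the vector $\xi_w+s$ is Haar distributed given $w$, and at one place of $E'$ we use Lemma \ref{lem:frostman}. This gives
\[
\nu(D_Nx)\le C_2\,e^{-\delta N}\prod_{\s\in E\sm E'}|\varrho|_\s^{-dN}.
\]

\smallskip
\emph{Step 3. The entropy.}
By \eqref{eq:index}, each cell of $\pi_N$ splits into at most $\prod_{\s\in E\sm E'}(d+1)|\varrho|_\s^{dN}$ pieces, within each of which all displacements lie in $D_N$. A piece containing a point $x\in b^{-N}L$ is contained in $D_Nx$. So by Step 2, each cell meets $b^{-N}L$ in a set of $\nu_F$-measure at most $C_3e^{-\delta N}$. Put $q_N=\nu_F(b^{-N}L)$. Conditioning on the event $b^{-N}L$ gives
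\[
H(\pi_N)\ge q_N\log\big(q_Ne^{\delta N}/C_3\big),
\]
and \eqref{eq:F} completes the proof.
\end{proof}

\section{Additional Invariance: The Drift of Asymptotic Pairs}\label{sec:drift}

The aim of this section is the following statement.

\begin{prop}\label{prop:drift}
There is a $\beta\otimes\nu$-conull set $\Omega_0\subset B\times X$ with this property: if $(\omega,x)$ and $(\omega,gx)$ lie in $\Omega_0$ and $g\in W_\omega$, then $g_{E'}=1$.
\end{prop}

Let $A\varphi(x)=\sum p_i\varphi(h_ix)$. For a word $\alpha$ of length $m\le n$, the number $A^{n-m}\varphi(h_\alpha x)$ is the average of $\varphi(h_wx)$ over the words $w$ of length $n$ that begin with $\alpha$. Given $(\omega,x)$, write
\[
x_n=h_{\omega|n}x,\qquad \eta_n(\omega,x)=\mu^{*n}*\delta_{x_n}.
\]
We call $(\omega,x)$ \emph{typical} if for every word $\alpha$ and every $\varphi\in C_c(X)$,
\[
A^{n-|\alpha|}\varphi(h_\alpha x_n)-A^n\varphi(x_n)\longrightarrow0\qquad(n\to\infty).
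\]

\begin{lem}\label{lem:forget}
Almost every $(\omega,x)$ is typical.
\end{lem}

\begin{proof}
Fix $m$ and a real $\varphi\in C_c(X)$. Expanding the square and using stationarity, we get
\[
\sum_{|\alpha|=m}p_\alpha\int\big(A^{n-m}\varphi(h_\alpha x)-A^n\varphi(x)\big)^2\dd\nu(x)=\|A^{n-m}\varphi\|^2_{L^2(\nu)}-\|A^n\varphi\|^2_{L^2(\nu)} .
\]
The sum over $n\ge m$ telescopes, and is at most $m\|\varphi\|_\infty^2$. Each $x_n$ has law $\nu$, so the differences in the definition are almost surely square summable. It suffices to apply this to a countable, uniformly dense set of functions $\varphi$.
\end{proof}

\begin{lem}\label{lem:shear}
Suppose that $(\omega,x)$ and $(\omega,gx)$ are typical, where $g\in W_\omega$ and $g_\s\ne1$ for some $\s\in E$. Then there is an open subgroup of $U_\s$ which preserves every limit point of the sequence $\eta_n(\omega,x)$.
\end{lem}

\begin{proof}
Write $g_E=u(-\xi(\omega))\,v(c)\,u(\xi(\omega))$, so that $c_\s\ne0$, and define a quadratic map
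\[
Q(t)=-(ct)\,t\qquad(t\in\Q_E^d).
\]
Put $x_n'=h_{\omega|n}gx$. For $|w|=n$ we have $h_wx'_n=g_{n,w}h_wx_n$, where $g_{n,w}$ is the conjugate of $g$ by $h_wh_{\omega|n}$. At the places outside $E$, \eqref{eq:word} shows that $g_{n,w}\to1$ uniformly in $w$. At the places of $E$, put $t=\xi_w-\xi(T^n\omega)\in\Z_E^d$. Then \eqref{eq:word} and \eqref{eq:path} give
\[
(g_{n,w})_E=a(\varrho^n)\,u(t)\,v(\varrho^{-n}c)\,u(-t)\,a(\varrho^{-n})
=\begin{pmatrix}\Id_d+\varrho^{-n}tc&Q(t)\\ \varrho^{-2n}c&1-\varrho^{-n}ct\end{pmatrix}.
\]
Since $\varrho^{-n}\to0$ in $\Q_E$, we conclude that
\begin{equation}\label{eq:shear}
g_{n,w}\;u_E\big(Q(\xi_w-\xi(T^n\omega))\big)^{-1}\longrightarrow1\qquad\text{uniformly in }w .
\end{equation}

Let $\eta$ be a limit point of $\eta_n(\omega,x)$. Pass to a subsequence along which $\eta_n(\omega,x)\to\eta$, $\eta_n(\omega,gx)\to\eta'$ and $\xi(T^n\omega)\to\zeta$. Fix $\omega'\in B$ and $\varphi\in C_c(X)$, and put $u'=u_E(Q(\xi(\omega')-\zeta))$. If $w$ begins with $\omega'|m$, then $\xi_w-\xi(\omega')\in\varrho^{-m}\Z_E^d$. Given $\e>0$, \eqref{eq:shear} and the uniform continuity of $\varphi$ therefore provide $m$ such that, for all large $n$ in the subsequence,
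\[
|\varphi(h_wx_n')-\varphi(u'h_wx_n)|\le\e\qquad\text{whenever $|w|=n$ and $w$ begins with }\omega'|m .
\]
Average over these $w$ and let $n\to\infty$. As both points are typical, $|\eta'(\varphi)-\eta(\varphi\circ u')|\le\e$. Hence
\[
\eta'=u_E\big(Q(\xi(\omega')-\zeta)\big)_*\eta\qquad\text{for every }\omega'\in B .
\]

The left side does not depend on $\omega'$. So the closed subgroup $\Sigma=\{t\in\Q_E^d:u_E(t)_*\eta=\eta\}$ contains all differences of values of $Q(\xi(\omega')-\zeta)$. Taking a second difference in the first two letters of $\omega'$, we find that
\[
\varrho^{-3}\big((cz)z'+(cz')z\big)\in\Sigma\qquad\text{for all }z,z'\in\{y_i-y_j\}.
\]
The $\s$-components of these vectors span $\Q_\s^d$. Indeed, by \eqref{eq:span} we can fix $z$ with $c_\s z\ne0$. The choice $z'=z$ puts $z$ in the span, and then every $z'$ is in the span.

Finally, $\Z$ is dense in $\Z_E$, so $\Sigma$ is a $\Z_E$-module. It therefore contains the $\Z_\s$-span of these $\s$-components. This is an open subgroup of $\Q_\s^d$, and it does not depend on $\eta$.
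\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
For $\s\in E'$ and $j\in\N$, let $V=u_\s(\varrho^{-j}\Z_\s^d)$. Let $\Theta_{\s,j}$ be the Borel set of $(\omega,x)$ such that $\eta_n(\omega,x)(\varphi\circ u-\varphi)\to0$ for all $u\in V$ and $\varphi\in C_c(X)$. Equivalently, all limit points of $\eta_n(\omega,x)$ are $V$-invariant. By Lemmas \ref{lem:forget} and \ref{lem:shear}, it suffices to show that each $\Theta_{\s,j}$ is null. We can then take $\Omega_0$ to be the set of typical points outside their union.

Suppose that $\Theta_{\s,j}$ has positive measure. The measures $\int_{\Theta_{\s,j}}\eta_n\dd(\beta\otimes\nu)$ have constant positive mass, and are dominated by $\mu^{*2n}*\nu=\nu$. So they have a nonzero limit point $\eta\le\nu$, and $\eta$ is $V$-invariant by dominated convergence. Conjugation by each $h_i$ acts on $U_\s$ as multiplication by $\varrho$. Hence $\mu^{*n}*\eta\le\nu$ is invariant under $u_\s(\varrho^{n-j}\Z_\s^d)$, and these groups increase to $U_\s$. Any limit point of $\frac1N\sum_{n<N}\mu^{*n}*\eta$ is thus nonzero, stationary, $U_\s$-invariant and dominated by $\nu$. By (F1), $\nu$ is $U_\s$-invariant. This contradicts $\s\in E'$.
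\end{proof}

\section{Entropy: Comparing the Past with the Future}\label{sec:entropy}

We now use Proposition \ref{prop:drift} to bound $H(\pi_N)$ from above.

\begin{prop}\label{prop:upper}
We have $H(\pi_N)=o(N)$.
\end{prop}

\subsection{Coding the returns to $F$}
The map $(\omega,x)\mapsto(T\omega,h_{\omega_1}x)$ preserves $\beta\otimes\nu$. Let $R$ be its first return map to $B\times F$, and $\tau$ the return time. By (F2), $R$ preserves $\PP=\beta\otimes\nu_F$ and $\tau$ is integrable. We discard the null set of points that return only finitely often, and regard $\pi_N$ as a random variable on $B\times F$.

If $R(\omega,x)=(T^\tau\omega,x^*)$, then in $G$ we have $h_{\omega|\tau}x=x^*\gamma$ for a unique $\gamma\in\Lambda$. Define
\[
Y(\omega,x)=(\omega|\tau,\gamma),\qquad Y_j=Y\circ R^j,\qquad \F_j=\sigma(Y_j,Y_{j+1},\dots).
\]
The following property is immediate by induction on $j$.

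\begin{enumerate}
\item[$(*)$] Suppose that $(\omega,x)$ and $(\omega',x')$ have the same $Y_0,\dots,Y_{j-1}$, and let $g=x'x^{-1}$. Then their $j$th returns happen at the same time $n\ge j$, we have $\omega|n=\omega'|n$, and their displacement at that time is $h_{\omega|n}\,g\,h_{\omega|n}^{-1}\in FF^{-1}$.
\end{enumerate}

\begin{lem}\label{lem:finite}
We have $H(Y)<\infty$.
\end{lem}

\begin{proof}
Let $O\subset G$ be a compact neighborhood of the identity which contains $F$, $F^{-1}$ and the $h_i$. If $\tau=n$, then $\gamma\in O^{n+2}$. Cover $O^2$ by $C$ left translates of $O$. Then $O^{n+2}$ is covered by $C^{n+1}$ left translates of $O$, and each of them contains at most $\#(\Lambda\cap O^{-1}O)$ points of $\Lambda$. So $Y$ takes at most $e^{C'n}$ values on $\{\tau=n\}$, and $H(Y)\le H(\tau)+C'\int\tau\dd\PP$. Comparison with the distribution $(2^{-n})$ gives $H(\tau)\le\log2\int\tau\dd\PP<\infty$.
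\end{proof}

\subsection{What the past and the future determine}

\begin{lem}\label{lem:past}
The variable $\pi_N\circ R^N$ is a function of $Y_0,\dots,Y_{N-1}$.
\end{lem}

\begin{proof}
Apply $(*)$ with $j=N$, and let $g'$ be the displacement at the $N$th return. For $\s\in E$, both $g_\s$ and $g'_\s$ lie in $K_\s$. By \eqref{eq:word}, $g'_\s$ also lies in $b^{-n}K_\s b^n$. So $g'_\s\in K_\s(n)\subset K_\s(N)$.
\end{proof}

\begin{lem}\label{lem:future}
The variable $\pi_N$ is $\F_0$-measurable, up to a null set.
\end{lem}

The future symbols control a displacement only up to the centralizer of $a$. To remove this ambiguity we add one precise observation of the position, and then push that observation far into the future.

\begin{proof}
Fix $N$ and $\e>0$. Choose a compact set $\Omega_1\subset\Omega_0\cap(B\times F)$, with measure so close to one that
\[
H(\mathbf 1_{\Omega_1})+(1-\PP(\Omega_1))\log\#\pi_N<\e .
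\]
For a finite Borel partition $Z$ of $F$, write $Z_M=Z\circ R^M$.

\smallskip
\emph{Step 1. There is $Z$ such that, for every $M\ge0$, two points of $\Omega_1$ with the same $(Y_j)_{j\ge0}$ and the same $Z_M$ have the same $\pi_N$.}
Suppose not, and take a sequence of partitions with mesh tending to zero. We obtain pairs $(\omega_i,x_i)$, $(\omega_i,x_i')$ in $\Omega_1$ with different values of $\pi_N$. By $(*)$, their displacements $g_i=x_i'x_i^{-1}$ have two properties. First, for each $i$, the conjugate $h_{\omega_i|n}\,g_i\,h_{\omega_i|n}^{-1}$ lies in $FF^{-1}$ for infinitely many $n$. Second, for suitable $n=n_i$, these conjugates tend to $1$ as $i\to\infty$.

Put $\hat g_i=u_E(\xi(\omega_i))\,g_i\,u_E(-\xi(\omega_i))$. By \eqref{eq:path}, the conjugate above differs from $a^n\hat g_ia^{-n}$ by conjugation by an element of the compact group $K$. In view of \S\ref{sub:stable}, the first property gives $\hat g_i\in P$, and the second gives
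\[
\ell(\hat g_i)=\ell(a^{n_i}\hat g_ia^{-n_i})\longrightarrow1 .
\]
Along a subsequence the pairs converge to points $(\omega,x)$ and $(\omega,gx)$ of $\Omega_1$, where $g=\lim g_i$. By continuity of $\xi$ and $\ell$, we have $g\in W_\omega$. Proposition \ref{prop:drift} now gives $g_{E'}=1$. As the groups $K_\s(N)$ are open, $x_i$ and $x_i'$ lie in the same cell of $\pi_N$ for large $i$. This is a contradiction.

\smallskip
\emph{Step 2. Removing $Z$.}
By Step 1, on $\Omega_1$ the variable $\pi_N$ is a function of $(Y_j)_{j\geq0}$ and $Z_M$. This function can be taken Borel, as all the spaces are standard. The choice of $\Omega_1$ gives $H(\pi_N\mid\F_0,Z_M)<\e$ for every $M$. Writing $\Pi=\pi_N\circ R^N$, we get
\[
H(\Pi\mid\F_N,Z_{N+M})<\e .
\]
Let $e_M=H(Z_M\mid\F_0)$. Since $e_{M+1}\le H(Z_{M+1}\mid\F_1)=e_M$, the sequence $(e_M)$ converges. By Lemma \ref{lem:past}, $\Pi$ is $\F_0$-measurable. The chain rule therefore gives
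\begin{align*}
H(\Pi\mid\F_N)&=H(\Pi\mid\F_N,Z_{N+M})+H(Z_{N+M}\mid\F_N)-H(Z_{N+M}\mid\F_N,\Pi)\\
&\le\e+e_M-e_{N+M}.
\end{align*}
Let $M\to\infty$, and then $\e\to0$. We obtain $H(\pi_N\mid\F_0)=H(\Pi\mid\F_N)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By Lemmas \ref{lem:past} and \ref{lem:future}, $\Pi=\pi_N\circ R^N$ is a function of $Y_0,\dots,Y_{N-1}$ and is also $\F_N$-measurable. Hence
\begin{align*}
H(Y_0,\dots,Y_{N-1})&=H(\Pi)+H(Y_0,\dots,Y_{N-1}\mid\Pi)\\
&\ge H(\Pi)+H(Y_0,\dots,Y_{N-1}\mid\F_N)=H(\pi_N)+N\,H(Y_0\mid\F_1).
\end{align*}
Divide by $N$, and use Lemma \ref{lem:finite} and (F3).
\end{proof}

\section{Thickening and Concluding the Proof of Theorem \ref{thm:main}}\label{sec:end}

Propositions \ref{prop:lower} and \ref{prop:upper} together show that $E'=\varnothing$. Thus $\nu$ is $U_E$-invariant. By Lemma \ref{lem:examples} and (F1), $\nu$ is carried by a single component $X_0$, whose Haar measure $m_0$ is stationary. We will show that
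\begin{equation}\label{eq:dominate}
\nu\ge\e_0\,m_0,\qquad\text{where }\e_0=\limsup_{n\to\infty}\nu(b^{-n}L)>0 .
\end{equation}
By (F1), this implies $\nu=m_0$, which is alternative (2).

It suffices to test \eqref{eq:dominate} on functions $\varphi\ge0$ in $C_c(X)$ that are invariant under some principal congruence subgroup $K'\subset K_E$, since these approximate all nonnegative functions in $C_c(X)$ uniformly. Let $V_0=u_E(\Z_E^d)$. The compact groups $V_n=b^{-n}V_0b^n$ increase to $U_E$. Let $\varphi_n$ be the average of $\varphi$ over $V_n$, and let $\bar\varphi$ be the function which equals the mean of $\varphi$ on each component. In $L^2(m_X)$, $\varphi_n$ is the orthogonal projection of $\varphi$ to the $V_n$-invariant functions. So (F4) gives
\begin{equation}\label{eq:L2}
\|\varphi_n-\bar\varphi\|_{L^2(m_X)}\longrightarrow0 .
\end{equation}

We claim that the functions
\[
\psi_n(z)=\varphi_n(b^{-n}z)=\int_{V_0}\varphi(b^{-n}uz)\dd u
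\]
are equicontinuous. The group $G_{S\sm E}$ commutes with $b$ and $V_0$, so along it $\psi_n$ inherits the modulus of continuity of $\varphi$. For the places of $E$, consider the compact open subgroup $J=K'V_0$ of $G_E$. By column operations $J=J^-V_0$, where $J^-$ is the group of block lower triangular elements of $K'$. Hence the Haar measure of $J$ is the image of the product of the Haar measures of $J^-$ and $V_0$. Since $b^{-n}J^-b^n\subset K'$, the function $\varphi\circ b^{-n}$ is $J^-$-invariant. So $\psi_n$ is the average of $\varphi\circ b^{-n}$ over $J$, and is therefore $J$-invariant. This proves the claim.

The functions $\bar\varphi\circ b^{-n}$ are invariant under the open group $G^+$. So the differences $\psi_n-\bar\varphi\circ b^{-n}$ are equicontinuous as well, and by \eqref{eq:L2} they tend to zero in $L^2(m_X)$. They therefore tend to zero uniformly on $L$. In other words, $\varphi_n=m_0(\varphi)+o(1)$ uniformly on $X_0\cap b^{-n}L$. As $\nu$ is $V_n$-invariant and $\varphi_n\ge0$,
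\[
\nu(\varphi)=\nu(\varphi_n)\ge\nu(b^{-n}L)\big(m_0(\varphi)-o(1)\big).
\]
Taking the upper limit gives \eqref{eq:dominate}, and completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
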